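\documentclass{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}{Remark}[section]
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}

\usepackage{hyperref}

\begin{document}

\title[Uniform transcendence criteria for triangle groups]{Uniform transcendence criteria for the continued fractions of triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calta and Schmidt proved that a real number outside the trace field is transcendental if the denominators of its continued fraction for the $(3,n,\infty)$ triangle group satisfy $\limsup (\log\log q_m)/m>\log(2d-1)$, where $d\ge2$ is the degree of that field. We replace $2d-1$ by the absolute constant $8/3$, and we remove the exclusion of the trace field. For algebraic numbers of large degree the bound drops to nearly $4/3$. When the digits involve only finitely many primes it drops to the optimal value $1$. The same results hold for Rosen's continued fractions.
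\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Continued fractions attached to Fuchsian triangle groups go back to D.~Rosen \cite{R}. They gained a new role when W.~Veech \cite{V} and C.~Ward \cite{W} found such groups among the affine symmetries of translation surfaces. For Ward's groups, of signature $(3,n,\infty)$ with $n\ge4$, K.~Calta and T.~Schmidt \cite{CS} constructed a continued fraction map $f=f_n$. Its approximants $p_m/q_m$ lie in the trace field $K=\mathbb Q(2\cos\pi/n)$, whose degree we denote by $d$. They proved \cite[Theorem 2]{CS} that a number $\xi\notin K$ with infinite expansion is transcendental if
\begin{equation}\label{e:old}
\limsup_{m\to\infty}\frac{\log\log q_m}{m}>\log(2d-1).
\end{equation}
Y.~Bugeaud, P.~Hubert and T.~Schmidt \cite[Theorem 1.1]{BHS} had obtained the same criterion for Rosen's fractions.

The ergodic theory of these and related maps has since been taken much further, see \cite{CKS,Sch}. To our knowledge \eqref{e:old} has not been improved, apart from the arithmetic Rosen cases $n=4,6$ noted in \cite{BHS}. The criterion of Andersen and Kristensen \cite{AK} allows more general algebraic partial quotients, but it requires their double logarithms to be of order $m^2$ infinitely often. For regular continued fractions, by contrast, the threshold is $0$. This follows from a theorem of Davenport and Roth \cite{DR}, which was sharpened in \cite{AB}.

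The threshold in \eqref{e:old} is at least $\log3$, and it tends to infinity with $n$. It comes from applying the Roth--LeVeque theorem to a single approximant, whose height is bounded by about $q_m^d$. Here we use the fact that each step of the algorithm depends on just one \emph{rational} integer. We take a long run of these integers as the variables of a polynomial, and we apply the Subspace Theorem. The degree $d$ then affects only the data at the start of the run, which are negligible.

\subsection{Main results}
Fix $n\ge4$. The map $f$, the digits $k_m\in\mathbb N$ and the approximants are recalled in Section~\ref{ss:maps}. A number is \emph{$f$-irrational} if its expansion is infinite. Inside logarithms, $q_m$ stands for $\max(|q_m|,3)$. Implied constants may depend on $\xi$, $n$ and $\theta$.

\begin{Thm}\label{t:main}
If $\xi$ is algebraic and $f$-irrational, then $\log k_m$ and $\log q_m$ are $O((8/3)^m)$. In particular, every $f$-irrational number with
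\[
\limsup_{m\to\infty}\frac{\log\log q_m}{m}>\log\frac83=0.98\ldots
\]
is transcendental.
\end{Thm}

This improves \eqref{e:old} for every $n$, and it does not assume $\xi\notin K$. Slower growth already excludes all algebraic numbers of large degree.

\begin{Thm}\label{t:degree}
For each $\theta>4/3$ there is a number $D(\theta)$, independent of $n$, with the following property. If $\xi$ is algebraic and $f$-irrational, and $[K(\xi):K]\ge D(\theta)$, then $\log k_m$ and $\log q_m$ are $O(\theta^m)$.
\end{Thm}

One would like to have the threshold $0$, as for regular continued fractions. We have not been able to prove or disprove this in general. We do prove it under a multiplicative condition on the digits.

\begin{Thm}\label{t:smooth}
Suppose that $\xi$ is algebraic and $f$-irrational, and that only finitely many primes divide its digits. Then $\log k_m$ and $\log q_m$ are $O(\theta^m)$ for every $\theta>1$. Thus $\log\log q_m=o(m)$.
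\end{Thm}

For example, a number whose digits satisfy $\log k_m\sim e^m$ is transcendental by Theorem~\ref{t:main}. So is a number with digits $k_m=2^{1+\lceil1.01^m\rceil}$, by Theorem~\ref{t:smooth}. Neither satisfies \eqref{e:old} for any $n$.

\begin{Thm}\label{t:rosen}
Theorems~\ref{t:main}, \ref{t:degree} and \ref{t:smooth} also hold for the Rosen continued fractions of every index $n\ge4$.
\end{Thm}

Applying the Subspace Theorem to spaces of polynomials, filtered by the powers of a small polynomial, is the method of Corvaja and Zannier \cite{CZ}. See also Faltings and W\"ustholz \cite{FW} and Evertse and Ferretti \cite{EF}. The integral in \eqref{e:integral} below is an instance of the constant $\beta$ of \cite{MR,RV}, and our convexity arguments are in the spirit of Autissier \cite{Au}. The main difficulty in our setting is that the digits may satisfy unknown algebraic relations, so that no exceptional subvariety can be discarded. Lemma~\ref{l:taylor} and Propositions~\ref{p:one} and \ref{p:many} deal with this.

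\section{Background}

\subsection{The interval maps}\label{ss:maps}
Let $\tau=1+2\cos\pi/n\in(2,3)$ and $\varepsilon_0=-\tau^3/(1+\tau^2)$. The map $f$ of \cite{CS} acts on $[-\tau,0)$ through the matrices
\[
M_k=\begin{pmatrix}1-k\tau&-1\\1&0\end{pmatrix},\qquad
W^k=\begin{pmatrix}1+k\tau^2&k\tau^3\\-k\tau&1-k\tau^2\end{pmatrix},\qquad k\ge1 .
\]
For $x\in[\varepsilon_0,0)$ one has $f(x)=M_k\cdot x$, with $k$ chosen so that $f(x)\in[-\tau,0)$. For $x\in(-\tau,\varepsilon_0)$ one has $f(x)=W^k\cdot x$, with $k$ chosen so that $f(x)\in[\varepsilon_0,0)$. The expansion stops if the orbit reaches $-\tau$. The \emph{digit} $k_m$ is the integer $k$ used at step $m$. The product of the first $m$ matrices, with later ones on the left, has first row $(q_m,-p_m)$.

With $\lambda=2\cos\pi/n$, the Rosen map on $[-\lambda/2,\lambda/2)$ sends $x\ne0$ to $1/|x|-k\lambda$. The digit $k\ge1$ is chosen so that the image lies in the interval. The matrices are $\left(\begin{smallmatrix}-k\lambda&\pm1\\1&0\end{smallmatrix}\right)$, and their product has first row $\pm(q_m,-p_m)$.

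We use only the following features of these algorithms.

\begin{Def}\label{d:exp}
A \emph{type} is a pair $(M,c)$. Here $c\in\mathcal O_K$, and $M=M(X)$ is a $2\times2$ matrix of determinant $\pm1$ whose entries lie in $\mathcal O_K[X]$ and have degree at most one.

An \emph{expansion with integer digits} of $\xi\in\mathbb R$ is a sequence of types $(M^{(m)},c_m)_{m\ge1}$, taken from a finite set, together with positive integers $k_m$, such that
\begin{equation}\label{e:axiom}
0<|t_{m-1}-c_m|\ll 1/k_m,\qquad 0<|\gamma_mt_{m-1}+\delta_m|\ll 1/k_m .
\end{equation}
Here $t_0=\xi$, $t_m=M^{(m)}(k_m)\cdot t_{m-1}$, and $(\gamma_m,\delta_m)$ is the bottom row of $M^{(m)}(k_m)$.
\end{Def}

\begin{Lem}\label{l:examples}
Infinite $f$-expansions and infinite Rosen expansions are expansions with integer digits.
\end{Lem}

\begin{proof}
Write $x=t_{m-1}$ and $k=k_m$. For a step $M_k$, take $c=0$. Both quantities in \eqref{e:axiom} then equal $|x|$. We have $|x|\le\tau$ and $1/|x|=k\tau-1+f(x)\ge(k-1)\tau-1$, so $|x|\le3/k$. A Rosen step is treated in the same way, using $1/|x|\ge(k-\frac12)\lambda$.

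For a step $W^k$, take $c=-\tau$, and put $u=x+\tau$ and $u'=f(x)+\tau$. Then $1/u=1/u'+k\tau$ and $0<1/u'\le\tau+1/\tau$. The two quantities are $u$ and $1-k\tau u=u/u'$. Both lie in $(0,2/k)$.
\end{proof}

\subsection{Small linear forms}
Given an expansion with integer digits, put
\[
h_m=\log(k_1\cdots k_m),\qquad G_m=M^{(m)}(k_m)\cdots M^{(1)}(k_1).
\]
Define two polynomials of degree at most one in $T$ by
\[
\Lambda_m(T)=(1,\,-c_{m+1})\,G_m\binom T1,\qquad \Lambda^*_m(T)=(0,\,1)\,G_m\binom T1 .
\]

\begin{Lem}\label{l:forms}
The following hold.
\begin{itemize}
\item[(i)] All conjugates of the entries of $G_m$ have modulus at most $e^{h_m+O(m)}$.
\item[(ii)] $0<|\Lambda_m(\xi)|\le e^{-h_{m+1}+O(m)}$.
\item[(iii)] One of $\Lambda_m,\Lambda_m^*$ has the form $bT-a$ with $b\ne0$ and
\[|\xi-a/b|\le e^{-h_m-h_{m+1}+O(m)}.\]
\end{itemize}
\end{Lem}

\begin{proof}
Each conjugate of $M^{(j)}(k_j)$ has norm $O(k_j)$, which gives (i).

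By induction,
\[\Lambda_m^*(\xi)=\prod_{j\le m}(\gamma_jt_{j-1}+\delta_j),\qquad \Lambda_m(\xi)=(t_m-c_{m+1})\Lambda_m^*(\xi).\]
Hence \eqref{e:axiom} gives (ii), and also $|\Lambda_m^*(\xi)|\le e^{-h_m+O(m)}$.

Let $b,b^*$ be the coefficients of $T$ in $\Lambda_m,\Lambda_m^*$. Since $\det G_m=\pm1$, we have $b\Lambda_m^*(\xi)-b^*\Lambda_m(\xi)=\pm1$. If $|b\Lambda_m^*(\xi)|\ge1/2$, then $|\Lambda_m(\xi)/b|\le2|\Lambda_m(\xi)\Lambda_m^*(\xi)|$. Otherwise $|b^*\Lambda_m(\xi)|\ge1/2$, and the same bound holds for $|\Lambda_m^*(\xi)/b^*|$. This proves (iii).
\end{proof}

By (i), $\log q_m\le h_m+O(m)$. It will therefore suffice to bound $h_m$.

\subsection{The Subspace Theorem}
We use Schlickewei's extension \cite{Schl} of W.~M.~Schmidt's theorem; see also \cite[Chapter 7]{BG}. We normalize $|p|_p=1/p$.

\begin{Thm}\label{t:subspace}
Let $S$ be a finite set of primes, let $l\ge2$ and let $\epsilon>0$. For each $v\in S\cup\{\infty\}$, let $L_{v,1},\dots,L_{v,l}$ be linearly independent linear forms in $l$ variables. Suppose that their coefficients are complex algebraic numbers if $v=\infty$, and rational numbers if $v\in S$. Then the nonzero $y\in\mathbb Z^l$ with
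\[\prod_v\prod_i|L_{v,i}(y)|_v<\|y\|^{-\epsilon}\]
lie in finitely many proper subspaces of $\mathbb Q^l$.
\end{Thm}

\subsection{Filtered vector spaces}
A \emph{gauge} on a vector space $U$ is a function $\varphi:U\to\mathbb R\cup\{-\infty\}$ with three properties: $\varphi(u)=-\infty$ exactly when $u=0$; $\varphi(cu)=\varphi(u)$ for scalars $c\ne0$; and $\varphi(u+u')\le\max(\varphi(u),\varphi(u'))$. The sets $U^{\varphi\le a}$ and $U^{\varphi<a}$ are then subspaces. For finite-dimensional $U$, put
\[
\vol_\varphi(U)=\sum_{a\in\mathbb R}a\,\dim\big(U^{\varphi\le a}/U^{\varphi<a}\big).
\]
This is the minimum of $\sum\varphi(u_i)$ over all bases $(u_i)$ of $U$. The minimum is attained at the \emph{adapted} bases, those which contain a basis of every $U^{\varphi\le a}$. The following facts are standard.

\begin{Lem}\label{l:gauge}
Let $U$ be finite-dimensional.
\begin{itemize}
\item[(i)] If $\varphi\le\psi$ are gauges on $U$ and $U'\subset U$ is a subspace, then
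\[0\le\vol_\psi(U')-\vol_\varphi(U')\le\vol_\psi(U)-\vol_\varphi(U).\]
\item[(ii)] If $\pi:U\to U''$ is linear and onto, and gauges $\varphi,\varphi''$ satisfy $\varphi''\circ\pi\le\varphi$, then $\vol_\varphi(\ker\pi)+\vol_{\varphi''}(U'')\le\vol_\varphi(U)$.
\item[(iii)] For gauges $\varphi_1,\dots,\varphi_g$ on $U$, the volume of $U$ for $\max_i(\varphi_i+c_i)$ is a convex function of $(c_1,\dots,c_g)\in\mathbb R^g$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) The difference of volumes for $U$ equals $\int_{\mathbb R}\dim(U^{\varphi\le a}/U^{\psi\le a})\,da$. The corresponding quotient for $U'$ injects into the quotient for $U$.

(ii) Take an adapted basis of $U$ that contains a basis of $\ker\pi$. The remaining vectors map to a basis of $U''$.

(iii) For each $i$, take a basis $(u_{ij})_j$ adapted to $\varphi_i$. Give the dual form $u_{ij}^*$ the weight $\varphi_i(u_{ij})+c_i$. The subspace on which $\max_i(\varphi_i+c_i)\le a$ is the common kernel of the forms of weight greater than $a$. By the greedy algorithm, the volume is therefore the largest total weight of a basis of $U^*$ chosen from these forms. This is a maximum of finitely many affine functions of $(c_i)$.
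\end{proof}

\section{Small values of polynomials at integer points}\label{s:poly}

\subsection{Sizes along a sequence}\label{ss:sizes}
Fix a finite Galois extension $F\subset\mathbb C$ of $\mathbb Q$, and a finite, possibly empty, set $S$ of primes. Let $X=(X_0,\dots,X_{r-1})$. Suppose that for infinitely many $m$ we are given a point $x(m)\in(\mathbb Z\smallsetminus\{0\})^r$ and a real number $H(m)$, with
\[H(m)\to\infty,\qquad \log|x_i(m)|=O(H(m)).\]
Since $F[X]$ is countable, we may pass to a subsequence along which all the limits
\[
s(P)=\lim\frac{\log|P(x(m))|}{H(m)},\qquad s_p(Q)=\lim\frac{\log|Q(x(m))|_p}{H(m)}
\]
exist in $\mathbb R\cup\{-\infty\}$, for $P\in F[X]$, $Q\in\mathbb Q[X]$ and $p\in S$. We also write $s_\infty=s$. By Liouville's inequality, such a limit is $-\infty$ exactly when the polynomial vanishes at $x(m)$ for all large $m$. Otherwise the polynomial is nonzero at $x(m)$ for all large $m$.

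Let $R$ be the quotient of $\mathbb Q[X]$ by the ideal of eventually vanishing polynomials. For a $\mathbb Q$-subspace $V\subset R$ and a subfield $E\subset F$, write $V_E=E\otimes_{\mathbb Q}V$. Dimensions and volumes of $V_E$ are taken over $E$. The points $x(m)$ are rational, so $R_F$ is the quotient of $F[X]$ by its own ideal of eventually vanishing polynomials. Thus $s$ is a gauge on $R_F$ with $s(PP')=s(P)+s(P')$, the ring $R_F$ is a domain, and each $s_p$ is a gauge on $R$. The values of a rational polynomial have bounded denominators, so
\begin{equation}\label{e:nonneg}
s(P)\ge0\qquad\text{for nonzero }P\in R.
\end{equation}

For finite-dimensional $V\subset R$ and for $0\le i<r$, put
\[
\hgt(V)=\sum_{v\in S\cup\{\infty\}}\vol_{s_v}(V),\qquad \omega_i=\sum_{v\in S\cup\{\infty\}}s_v(X_i).
\]
Then $0\le\omega_i\le s(X_i)$. Moreover $\omega_i=0$ if all prime factors of the $x_i(m)$ lie in $S$.

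\begin{Lem}\label{l:subspace}
For each finite-dimensional $V\subset R$ and each subfield $E\subset F$,
\[\vol_s(V)-\vol_s(V_E)\le\hgt(V).\]
\end{Lem}

\begin{proof}
We must show that $a=\vol_s(V_E)+\sum_{p\in S}\vol_{s_p}(V)$ is nonnegative. Suppose that $a<0$. Let $P_1,\dots,P_l\in\mathbb Z[X]$ represent a basis of $V$, and put $y(m)=(P_i(x(m)))_i\in\mathbb Z^l$. Then $y(m)\ne0$ for large $m$, and $\log\|y(m)\|=O(H(m))$.

Express an $s$-adapted basis of $V_E$, and an $s_p$-adapted basis of $V$ for each $p\in S$, as linear forms $L_{v,i}$ in $P_1,\dots,P_l$. Then
\[\prod_v\prod_i|L_{v,i}(y(m))|_v=e^{(a+o(1))H(m)}.\]
For $l=1$ this contradicts the product formula. For $l\ge2$, Theorem~\ref{t:subspace} gives a nontrivial rational combination of the $P_i$ that vanishes at infinitely many $x(m)$. This combination is zero in $R$, contrary to the choice of the $P_i$.
\end{proof}

\subsection{Leading Taylor coefficients}
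For $N\in\mathbb Z^r$, let $\mathcal P(N)$ be the space of $P\in\mathbb Q[X]$ with $\deg_{X_i}P<N_i$ for all $i$. Its dimension is $[N]=\prod_i(N_i)_+$, where $z_+=\max(z,0)$. Algebraic relations among the $x_i(m)$ can make the image of $\mathcal P(N)$ in $R$ much smaller. The next lemma recovers the lost dimensions.

\begin{Lem}\label{l:taylor}
There are subspaces $V^\nu(N)\subset R$, for $\nu\in\mathbb Z_{\ge0}^r$ and $N\in\mathbb Z^r$, such that:
\begin{itemize}
\item[(i)] $\sum_\nu\dim V^\nu(N)=[N]$;
\item[(ii)] $\sum_\nu\hgt(V^\nu(N))\le\frac12[N]\sum_i(N_i-1)\omega_i$;
\item[(iii)] if $E\subset F$ and $\Lambda\in E[X]$ has degree at most $u_i$ in each $X_i$, then
\[\Lambda\,V^\nu(N-u)_E\subset V^\nu(N)_E .\]
\end{itemize}
\end{Lem}

\begin{proof}
Define $\partial_\nu:\mathbb Q[X]\to R$ by the expansion
\[
P\big(X_0(1+Y_0),\dots,X_{r-1}(1+Y_{r-1})\big)=\sum_\nu\partial_\nu(P)\,Y^\nu\quad\text{in }R[Y].
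\]
This substitution is a ring homomorphism $\mathbb Q[X]\to R[Y]$. It is injective, because each $X_i$ is nonzero in the domain $R$. Order the multi-indices by total degree and then lexicographically, and set
\[
\mathcal P_\nu(N)=\{P\in\mathcal P(N):\partial_\mu P=0\text{ for all }\mu\prec\nu\},\qquad V^\nu(N)=\partial_\nu\mathcal P_\nu(N).
\]
The spaces $\mathcal P_\nu(N)$ decrease from $\mathcal P(N)$ to $0$, and the kernel of $\partial_\nu$ on $\mathcal P_\nu(N)$ is the next one. This proves (i).

For $v\in S\cup\{\infty\}$, let $\psi_v(P)$ be the largest value of $\sum_ia_is_v(X_i)$ over the monomials $X^a$ occurring in $P$. This is a gauge on $\mathcal P(N)$, of volume $\frac12[N]\sum_i(N_i-1)s_v(X_i)$. Since $\partial_\nu(X^a)$ is an integer multiple of $X^a$, we have $s_v(\partial_\nu P)\le\psi_v(P)$. Repeated use of Lemma~\ref{l:gauge}(ii) gives
\[\sum_\nu\vol_{s_v}(V^\nu(N))\le\vol_{\psi_v}(\mathcal P(N)).\]
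Summing over $v$ gives (ii).

It suffices to prove (iii) when $\Lambda$ is a monomial. If $P\in\mathcal P_\nu(N-u)$, the product rule shows that $\Lambda P\in\mathcal P_\nu(N)$ and $\partial_\nu(\Lambda P)=\Lambda\,\partial_\nu P$.
\end{proof}

\subsection{One small polynomial}

\begin{Prop}\label{p:one}
Let $\Lambda\in F[X]$ have degree at most one in each variable and be nonzero in $R_F$. Then, for all positive real numbers $\alpha_0,\dots,\alpha_{r-1}$,
\begin{equation}\label{e:integral}
-s(\Lambda)\int_0^\infty\prod_i\Big(1-\frac z{\alpha_i}\Big)_+dz\ \le\ \frac12\sum_i\alpha_i\omega_i .
\end{equation}
\end{Prop}

\begin{proof}
The group $\mathcal G=\mathrm{Gal}(F/\mathbb Q)$ acts on $R_F$. Put $s^\sigma(P)=s(\sigma P)$ and $\bar s=\max_{\sigma\in\mathcal G}s^\sigma$. For a finite-dimensional $F$-subspace $U\subset R_F$, let
\[\Delta(U)=\vol_{\bar s}(U)-\vol_s(U).\]
By Lemma~\ref{l:gauge}(i), $\Delta$ is nonnegative and nondecreasing in $U$.

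Let $V\subset R$ be finite-dimensional. Since $\bar s=s$ on $R$, an adapted basis of $V$ shows that $\vol_{\bar s}(V_F)\le\vol_s(V)$. By Lemma~\ref{l:subspace},
\begin{equation}\label{e:upper}
\Delta(V_F)\le\hgt(V).
\end{equation}

We claim that also
\begin{equation}\label{e:step}
\Delta(\Lambda V_F)\ge\Delta(V_F)-s(\Lambda)\dim V .
\end{equation}
For $c\in\mathbb R^{\mathcal G}$, let $\Phi(c)$ be the volume of $V_F$ for the gauge $\max_\sigma(s^\sigma+c_\sigma)$. By Lemma~\ref{l:gauge}(iii), $\Phi$ is convex. Each element of $\mathcal G$ is a semilinear bijection of $V_F$, so $\Phi$ is unchanged when the indices $\sigma$ are translated on the right. Averaging over these translations gives
\[\Phi(c)\ge\Phi(\bar c,\dots,\bar c)=\vol_{\bar s}(V_F)+\bar c\dim V,\]
where $\bar c$ is the mean of the $c_\sigma$. Now take $c_\sigma=s(\sigma\Lambda)$. Then $\Phi(c)=\vol_{\bar s}(\Lambda V_F)$, and $|\mathcal G|\,\bar c=s(\prod_\sigma\sigma\Lambda)\ge0$ by \eqref{e:nonneg}. Hence $\vol_{\bar s}(\Lambda V_F)\ge\vol_{\bar s}(V_F)$. On the other hand, $\vol_s(\Lambda V_F)=\vol_s(V_F)+s(\Lambda)\dim V$. This proves \eqref{e:step}.

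Let $N$ have positive entries, and write $V_j^\nu=V^\nu(N-(j,\dots,j))$. These spaces vanish for large $j$, and $\Lambda(V^\nu_{j})_F\subset(V^\nu_{j-1})_F$ by Lemma~\ref{l:taylor}(iii). Iterating \eqref{e:step}, and using \eqref{e:upper} and the monotonicity of $\Delta$, we find
\[-s(\Lambda)\sum_{j\ge1}\dim V_j^\nu\le\Delta((V_0^\nu)_F)\le\hgt(V_0^\nu).\]
Sum over $\nu$ and divide by $[N]$. By Lemma~\ref{l:taylor}(i) and (ii),
\[-s(\Lambda)\sum_{j\ge1}\prod_i\Big(1-\frac j{N_i}\Big)_+\le\frac12\sum_i(N_i-1)\omega_i .\]
Finally, take $N_i=\lceil J\alpha_i\rceil$, divide by $J$, and let $J\to\infty$.
\end{proof}

\begin{Rmk}
Let $\beta$ denote the integral in \eqref{e:integral}, and let $\epsilon>0$. Applied to a sequence of counterexamples, the proposition shows that
\[|\Lambda(x)|\gg\prod_i|x_i|^{-\alpha_i/(2\beta)-\epsilon}\]
for all $x\in(\mathbb Z\smallsetminus\{0\})^r$ with $\Lambda(x)\ne0$. There is no exceptional subvariety, and the exponents do not depend on the field of coefficients.
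\end{Rmk}

\subsection{Several small polynomials}
Suppose now that $K(\xi)\subset F$, and let $D=[K(\xi):K]$. In degrees below $D$, the number $\xi$ behaves like an indeterminate over $K$. This lets us add up the contributions of several approximations.

\begin{Prop}\label{p:many}
Let $\rho_0\ge\dots\ge\rho_\ell\ge\rho_{\ell+1}=0$. For $0\le j\le\ell$, let $a_j,b_j\in K[X_j,\dots,X_{r-1}]$ have degree at most one in each variable. Suppose that $b_j\ne0$ in $R_K$ and that
\[s(b_j\xi-a_j)\le s(b_j)-\rho_j .\]
Then, for all positive integers $N_0,\dots,N_{r-1}$,
\[
\sum_{j=0}^\ell(\rho_j-\rho_{j+1})B_j\le\frac12\sum_i(N_i-1)\omega_i,
\]
where
\[
B_j=\sum_{g\ge1}\Big(1-\frac gD\Big)_+\prod_{i\ge j}\Big(1-\frac g{N_i}\Big)_+ .
\]
\end{Prop}

\begin{proof}
For $\rho\ge0$, define a gauge on $R_F[T]$ by
\[\varphi_\rho\Big(\sum_iP_i\,(T-\xi)^i\Big)=\max_i\,\big(s(P_i)-i\rho\big).\]
It is nonincreasing in $\rho$, and it is additive on products by Gauss's lemma. For $\rho\le\rho_j$, the hypothesis gives
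\begin{equation}\label{e:slope}
\varphi_\rho(b_jT-a_j)=s(b_j)-\rho .
\end{equation}
We restrict these gauges to $K$-subspaces of $R_K[T]$, and write $\vol_\rho$ for the volumes over $K$.

Fix $\nu$ and let $V=V^\nu(N)$. Let $U$ be the space of polynomials in $T$ of degree less than $D$ with coefficients in $V_K$. Since $\varphi_0(PT^i)=s(P)$ for $P\in V$, we have $\vol_0(U)\le D\vol_s(V)$. Evaluation at $T=\xi$ is a $K$-linear isomorphism $U\to V_{K(\xi)}$, and $s(Q(\xi))\le\varphi_\rho(Q)$ for $Q\in U$. Hence $\vol_\rho(U)\ge D\vol_s(V_{K(\xi)})$ for every $\rho$. By Lemma~\ref{l:subspace},
\begin{equation}\label{e:total}
\vol_0(U)-\vol_{\rho_0}(U)\le D\hgt(V).
\end{equation}

Now fix $j$. Let $u\in\mathbb Z^r$ have $u_i=1$ for $i\ge j$ and $u_i=0$ otherwise. For $g\ge0$, let $U_{j,g}$ be the space of polynomials of degree less than $D-g$ with coefficients in $V^\nu(N-gu)_K$. Then $U_{j,0}=U$, and $(b_jT-a_j)U_{j,g}\subset U_{j,g-1}$ by Lemma~\ref{l:taylor}(iii).

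Put $\Delta_j=\vol_{\rho_{j+1}}-\vol_{\rho_j}$. By Lemma~\ref{l:gauge}(i) and \eqref{e:slope},
\[
\Delta_j(U_{j,g-1})\ge\Delta_j\big((b_jT-a_j)U_{j,g}\big)=\Delta_j(U_{j,g})+(\rho_j-\rho_{j+1})\dim U_{j,g}.
\]
Summing over $g\ge1$ and over $j$, and using \eqref{e:total}, we obtain
\[\sum_{j=0}^{\ell}(\rho_j-\rho_{j+1})\sum_{g\ge1}\dim U_{j,g}\le D\hgt(V^\nu(N)).\]
Sum over $\nu$, apply Lemma~\ref{l:taylor}(i) and (ii), and divide by $D[N]$.
\end{proof}

\section{Transcendence results}

Throughout this section, $\xi$ is an algebraic number with an expansion as in Definition~\ref{d:exp}. In the setting of each of Theorems~\ref{t:main}--\ref{t:smooth} we prove that $h_m=O(\theta^m)$, with $\theta=8/3$ for the first. By Lemmas~\ref{l:examples} and \ref{l:forms}(i), this proves those theorems and Theorem~\ref{t:rosen} at the same time.

\subsection{Runs of digits}\label{ss:runs}
Let $\theta>1$, and suppose that $h_m/\theta^m$ is unbounded. We use the indices at which this ratio sets a record, a familiar device in irrationality proofs (compare \cite{AK}). There are infinitely many $m$ with
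\[h_{m+1}\ge\theta^{m+1}\qquad\text{and}\qquad h_j\le\theta^{j-m-1}h_{m+1}\quad\text{for all }j\le m .\]
For these $m$ put $H(m)=h_{m+1}$. Then $m=o(H(m))$.

Fix an integer $L\ge1$ and let $r=L+4d$. For $m>L$ we define the point $x(m)$ as follows. Its first $L$ coordinates are the last $L$ digits, read backwards:
\[x_i(m)=k_{m-i}\qquad(0\le i<L).\]
Its other $4d$ coordinates are the odd integers $2y+1$, where $y$ runs through the coordinates of the four entries of $G_{m-L}$ in a fixed $\mathbb Z$-basis of $\mathcal O_K$.

Pass to a subsequence on which the types at the positions $m-L+1,\dots,m+1$ do not depend on $m$. We may also assume that the alternative in Lemma~\ref{l:forms}(iii) at each position $m-L,\dots,m$ does not depend on $m$. For $0\le j\le L$, the coefficients of $\Lambda_{m-j}$ and $\Lambda^*_{m-j}$ are then the values at $x(m)$ of fixed polynomials in $K[X_j,\dots,X_{r-1}]$, of degree at most one in each variable.

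After a further extraction, the limits
\[\eta_i=\lim h_{m-i}/H(m)\qquad(-1\le i\le L)\]
exist. Put $w_i=\eta_i-\eta_{i+1}$ for $-1\le i<L$. Then
\begin{equation}\label{e:eta}
0\le w_i\le\eta_i,\qquad \eta_i\le\theta^{-i-1},\qquad w_{-1}\ge1-1/\theta .
\end{equation}

Now apply Section~\ref{ss:sizes}, with $F$ a Galois number field containing $K(\xi)$. By the definition of $x(m)$ and Lemma~\ref{l:forms}(i),
\begin{equation}\label{e:omega}
\omega_i\le w_i\quad(i<L),\qquad\omega_i\le\theta^{-L-1}\quad(i\ge L).
\end{equation}
By Lemma~\ref{l:forms}(ii), the polynomial $\Lambda\in F[X]$ that gives the values $\Lambda_m(\xi)$ is nonzero in $R_F$, and $s(\Lambda)\le-1$. Proposition~\ref{p:one} therefore gives
\begin{equation}\label{e:basic}
\int_0^\infty\prod_{i<r}\Big(1-\frac z{\alpha_i}\Big)_+dz\le\frac12\sum_{i<r}\alpha_i\omega_i
\end{equation}
for all positive $\alpha_i$. This construction is available for every $L$ and every $S$.

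\subsection{A uniform bound}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\theta=8/3$ and $S=\emptyset$, and suppose that $h_m/\theta^m$ is unbounded. Define
\[A_{-1}=0,\qquad A_0=1,\qquad A_i=\tfrac43\big(\tfrac53\big)^{i-1}\quad(i\ge1),\]
and take $\alpha_i=A_{\min(i,L)}$ in \eqref{e:basic}. The $A_i$ increase, so partial summation and \eqref{e:eta} give
\[
\sum_{i=0}^{L-1}A_iw_i\le\sum_{i\ge0}(A_i-A_{i-1})\theta^{-i-1}
=\Big(1-\frac1\theta\Big)\frac1\theta\sum_{i\ge0}A_i\theta^{-i}
=\frac58\cdot\frac38\cdot\frac73=\frac{35}{64}.
\]
By \eqref{e:omega}, the remaining $4d$ terms of $\sum\alpha_i\omega_i$ total at most $4dA_L\theta^{-L-1}$. This tends to $0$ as $L\to\infty$. The corresponding factor $(1-z/A_L)^{4d}$ in the integral tends to $1$ uniformly on $[0,1]$. Letting $L\to\infty$ in \eqref{e:basic}, we obtain
\begin{equation}\label{e:contra}
\int_0^1(1-z)\prod_{i\ge0}\Big(1-\frac34\Big(\frac35\Big)^iz\Big)\,dz\le\frac{35}{128}<0.2735 .
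\end{equation}

For $0<a\le1$ and $0<q<1$, Euler's formula for the elementary symmetric functions of the sequence $(aq^i)_{i\ge0}$ is
\begin{equation}\label{e:euler}
e_j=\frac{a^jq^{j(j-1)/2}}{(1-q)(1-q^2)\cdots(1-q^j)} .
\end{equation}
For $0\le z\le1$, Bonferroni's inequalities show that $\prod_i(1-aq^iz)$ is at least any partial sum of $\sum_j(-1)^je_jz^j$ that ends at an odd index. With $a=3/4$ and $q=3/5$ we have $e_1=15/8$, $e_2=675/512$ and $e_3<0.455$. The integral in \eqref{e:contra} is thus at least
\[\frac12-\frac{e_1}6+\frac{e_2}{12}-\frac{e_3}{20}>0.2746 .\]
This is a contradiction.
\end{proof}

\subsection{Algebraic numbers of large degree}

\begin{proof}[Proof of Theorem~\ref{t:degree}]
Use \eqref{e:euler} with $a=1$ and $q=3/4$. The same Bonferroni bound gives
\begin{equation}\label{e:beta}
\int_0^1\prod_{i\ge0}\Big(1-\Big(\frac34\Big)^iz\Big)\,dz\ge\sum_{j=0}^9\frac{(-1)^je_j}{j+1}=0.2158\ldots>0.215 .
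\end{equation}
Given $\theta>4/3$, choose an integer $\ell\ge1$ with
\begin{equation}\label{e:ell}
\frac12\sum_{i\ge\ell}\Big(\frac43\Big)^i\theta^{-i-1}<\frac3{14}\Big(1-\frac1\theta\Big).
\end{equation}
Put $J=10^4$ and $D(\theta)=1000\,\lceil J(4/3)^\ell\rceil$. This number depends only on $\theta$.

Suppose that $D=[K(\xi):K]\ge D(\theta)$ and that $h_m/\theta^m$ is unbounded. Use Section~\ref{ss:runs} with $S=\emptyset$ and $L>\ell$. By Lemma~\ref{l:forms}(iii), applied at the positions $m-j$, the hypotheses of Proposition~\ref{p:many} hold with $\rho_j=\eta_{j-1}+\eta_j$ for $0\le j\le\ell$. For each such $j$ we have
\[\rho_j-\rho_{j+1}\ge w_{j-1}+w_j .\]

Take $\alpha_i=(4/3)^{\min(i,L)}$ and $N_i=\lceil J\alpha_i\rceil$. For $j\le\ell$, only terms with $g<N_\ell$ contribute to $B_j$. Comparing the sum with an integral, we get
\[
B_j\ge\Big(1-\frac{N_\ell}D\Big)\Big(J\alpha_j\int_0^1\prod_{j\le i<r}\Big(1-\frac{\alpha_j}{\alpha_i}z\Big)\,dz-1\Big).
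\]
As $L\to\infty$, this integral tends to the one in \eqref{e:beta}. Hence, for all large $L$ and all $j\le\ell$,
\[B_j\ge0.999\cdot0.2149\,J\alpha_j>\tfrac3{14}J\alpha_j .\]
Since $N_i-1\le J\alpha_i$, Proposition~\ref{p:many} and \eqref{e:omega} now give
\[
\frac3{14}\sum_{j=0}^\ell\alpha_j(w_{j-1}+w_j)\le\frac12\sum_{i=0}^{L-1}\alpha_iw_i+2d\,\alpha_L\theta^{-L-1}.
\]
For $0\le i<\ell$, the coefficient of $w_i$ on the left is $\frac3{14}(\alpha_i+\alpha_{i+1})=\frac12\alpha_i$, so these terms cancel. By \eqref{e:eta}, what remains implies
\[
\frac3{14}\Big(1-\frac1\theta\Big)\le\frac12\sum_{i\ge\ell}\Big(\frac43\Big)^i\theta^{-i-1}+2d\Big(\frac43\Big)^L\theta^{-L-1}.
\]
For large $L$ this contradicts \eqref{e:ell}.
\end{proof}

\subsection{Digits with finitely many prime factors}

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
Let $S$ be the set of primes dividing some digit. Let $\theta>1$, and suppose that $h_m/\theta^m$ is unbounded. In Section~\ref{ss:runs} we now have $\omega_i=0$ for $i<L$. Take every $\alpha_i=1$ in \eqref{e:basic}. With \eqref{e:omega}, this gives
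\[\frac1{L+4d+1}\le2d\,\theta^{-L-1},\]
which is false for large $L$.
\end{proof}

\begin{Rmk}
The constants $8/3$ and $4/3$ come from our choices of the weights $\alpha_i$, and we do not claim that they are optimal. It remains open whether $\log\log q_m=o(m)$ for every algebraic $f$-irrational number.
\end{Rmk}

\begin{thebibliography}{99}

\bibitem{AB} B.~Adamczewski and Y.~Bugeaud, \emph{On the Maillet--Baker continued fractions}, J. Reine Angew. Math. 606 (2007), 105--121.

\bibitem{AK} S.~B.~Andersen and S.~Kristensen, \emph{Irrationality and transcendence of continued fractions with algebraic integers}, arXiv:1902.04312.

\bibitem{Au} P.~Autissier, \emph{Sur la non-densit\'e des points entiers}, Duke Math. J. 158 (2011), 13--27.

\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{BHS} Y.~Bugeaud, P.~Hubert and T.~A.~Schmidt, \emph{Transcendence with Rosen continued fractions}, J. Eur. Math. Soc. 15 (2013), 39--51.

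\bibitem{CKS} K.~Calta, C.~Kraaikamp and T.~A.~Schmidt, \emph{Continuity of entropy for all $\alpha$-deformations of an infinite class of continued fraction transformations}, arXiv:2303.09708.

\bibitem{CS} K.~Calta and T.~A.~Schmidt, \emph{Continued fractions for a class of triangle groups}, arXiv:1103.2076.

\bibitem{CZ} P.~Corvaja and U.~Zannier, \emph{On a general Thue's equation}, Amer. J. Math. 126 (2004), 1033--1055.

\bibitem{DR} H.~Davenport and K.~F.~Roth, \emph{Rational approximations to algebraic numbers}, Mathematika 2 (1955), 160--167.

\bibitem{EF} J.-H.~Evertse and R.~G.~Ferretti, \emph{A generalization of the Subspace Theorem with polynomials of higher degree}, arXiv:math/0408381.

\bibitem{FW} G.~Faltings and G.~W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. 116 (1994), 109--138.

\bibitem{MR} D.~McKinnon and M.~Roth, \emph{Seshadri constants, Diophantine approximation, and Roth's theorem for arbitrary varieties}, Invent. Math. 200 (2015), 513--583.

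\bibitem{R} D.~Rosen, \emph{A class of continued fractions associated with certain properly discontinuous groups}, Duke Math. J. 21 (1954), 549--563.

\bibitem{RV} M.~Ru and P.~Vojta, \emph{A birational Nevanlinna constant and its consequences}, Amer. J. Math. 142 (2020), 957--991.

\bibitem{Schl} H.~P.~Schlickewei, \emph{The $\mathfrak p$-adic Thue--Siegel--Roth--Schmidt theorem}, Arch. Math. 29 (1977), 267--270.

\bibitem{Sch} T.~A.~Schmidt, \emph{First return systems for some continued fraction maps}, arXiv:2511.12835.

\bibitem{V} W.~A.~Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. 97 (1989), 553--583.

\bibitem{W} C.~Ward, \emph{Calculation of Fuchsian groups associated to billiards in a rational triangle}, Ergodic Theory Dynam. Systems 18 (1998), 1019--1042.

\end{thebibliography}

\end{document}
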